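\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbf{A}_4}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\dn}{\mathrm{down}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sa}{\mathsf{a}}
\renewcommand{\sb}{\mathsf{b}}
\newcommand{\rr}{\mathbf{r}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{thmR}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{propA1}{Proposition A.1}
\newtheorem*{propA2}{Proposition A.2}
\newtheorem*{propC1}{Proposition C.1}
\newtheorem*{propC2}{Proposition C.2}

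\title{Subexponential factors of some groups with exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B_n$ be the ball of radius $n$ in a finitely generated group with growth rate $\omega>1$. We study which functions can occur as the factor $\sharp B_n/\omega^n$. It is bounded for hyperbolic groups, and comparable to an integer power of $n$ when the growth series is rational.

We show that every non-decreasing doubling function occurs, up to multiplicative constants. Finitely presented linear groups give $n^\alpha$ for every rational $\alpha\geqslant0$ and for a dense set of transcendental $\alpha$. We also construct finitely presented linear groups for which the factor grows faster than every polynomial. Thus neither the integrality theorem for polynomial growth nor the growth dichotomy for linear groups extends to this factor.
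\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and previous results}
Let $G$ be a group with a finite generating set $\Sigma$. We always take $\Sigma$ symmetric and containing $1$, so that the ball of radius $n$ is $B_n=\Sigma^n$. By submultiplicativity, the sequence $(\sharp B_n)^{1/n}$ converges to its infimum $\omega$. Hence
\begin{equation}\label{fekete}
\sharp B_n=\rho(n)\,\omega^n\qquad\text{with}\quad\rho(n)\geqslant1\quad\text{and}\quad\log\rho(n)=o(n).
\end{equation}
We call $\rho$ the \emph{subexponential factor} of $(G,\Sigma)$.

When $\omega=1$, this factor is the growth function itself. J.~Milnor \cite{Mi} asked whether it is then always polynomial, and whether its exponent is always an integer or infinite. The following results are classical.

\begin{thmR}[\cite{Gro,Bas,Gu,Ti}]
Assume that $\omega=1$. If $\rho$ is bounded by a polynomial, then $\rho(n)\asymp n^d$ for an integer $d$. This is always the case when $G$ is linear over a field.
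\end{thmR}

R.~Grigorchuk \cite{Gri} found groups with $\omega=1$ and $\rho$ superpolynomial, and L.~Bartholdi and A.~Erschler \cite{BE} realized a wide range of such functions. No finitely presented example seems to be known.

When $\omega>1$, the usual equivalence relation identifies every growth function with $2^n$. To ask which functions are growth functions is then to ask for a description of $\rho$; we refer to \cite{GH} for a survey of problems on the fine behaviour of growth. The main general result is the following.

\begin{thmR}[Coornaert \cite{Co}, Yang \cite{Ya}]
The factor $\rho$ is bounded if $G$ is a non-elementary hyperbolic group. More generally, it is bounded if $G$ is not virtually cyclic and has a contracting element for its action on the Cayley graph.
\end{thmR}

If the series $\sum\sharp B_nz^n$ is rational, then $\rho(n)\asymp n^d$ for an integer $d$. Other examples come from the identity
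\begin{equation}\label{product}
\sharp B_n(G\times G',\Sigma\times\Sigma')=\sharp B_n(G,\Sigma)\cdot\sharp B_n(G',\Sigma').
\end{equation}
It shows that any growth function with $\omega=1$ is comparable to the factor of a group with $\omega>1$. But it cannot produce a fractional exponent in this way, nor a superpolynomial factor for a linear group. For a finitely presented group, it would require a finitely presented group of intermediate growth. Milnor's two questions therefore have the following counterparts for $\omega>1$.
\begin{itemize}
\item[$(Q_1)$] \emph{If $\rho$ is bounded by a polynomial, is it comparable to an integer power of $n$? Is this true at least for finitely presented groups, or for linear groups?}
\item[$(Q_2)$] \emph{If $G$ is finitely presented, or linear, is $\rho$ bounded by a polynomial?}
\end{itemize}
The formulation is ours, and we know of no earlier answer to either question. Fractional exponents are known for orbits in Riemannian manifolds. Half-integers appear in higher rank \cite{Kn}, and intervals of negative exponents for non-uniform lattices with suitably shaped cusps \cite{DPPS}. Negative exponents are excluded for word metrics by \eqref{fekete}.

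\subsection{Results}
We answer both questions negatively. A non-decreasing function $g:[1,+\infty[\,\to\,]0,+\infty[$ is \emph{doubling} if $g(2x)/g(x)$ is bounded. Our first result says that all these functions occur.

\begin{thmA}
Let $g$ be a non-decreasing doubling function. There exist a group $G$ and a finite generating set of $G$, with growth rate $\omega>1$, such that
$$\sharp B_n\asymp g(n)\,\omega^n.$$
\end{thmA}

In particular $\rho(n)\asymp n^\alpha$ is possible for every real $\alpha\geqslant0$. There is also no gap above the bounded factors, since $g$ may tend to infinity as slowly as we wish. Non-integer exponents persist for finitely presented linear groups.

\begin{thmB}
Let $c\geqslant0$ and $\vartheta>1$ be rational numbers and let $\alpha=c\log2/\log\vartheta$. There exist a finitely presented group $G$, linear over $\F_2(t)$, and a finite generating set of $G$, with growth rate $\omega>1$, such that
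$$\sharp B_n\asymp n^\alpha\,\omega^n.$$
\end{thmB}

The choice $\vartheta=2$ gives all non-negative rational exponents. By the Gelfond--Schneider theorem, $\vartheta=3$ gives a dense set of transcendental ones. We finally answer $(Q_2)$, with a group that has both properties at once.

\begin{thmC}
For every integer $d\geqslant2$, there exist a finitely presented group $G$, linear over a field of characteristic $2$, a finite generating set of $G$ with growth rate $\omega>1$, and a constant $c>0$ such that, for all large $n$,
$$\sharp B_n\geqslant e^{c(\log n)^d}\,\omega^n.$$
\end{thmC}

The three theorems rest on one mechanism. Our groups contain an infinite, locally finite, central subgroup. Certain subwords of length $k$ allow one to change the central coordinate of an element without making the word longer. They are exponentially rare in $k$, so a typical word of length $n$ contains them for $k$ up to a multiple of $\log n$. Once one of them has appeared, further copies of it bring nothing new. They therefore leave $\omega$ unchanged and contribute only to $\rho$.

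\begin{rem}
The factor $\rho$ depends on the generating set, and ours are specially chosen. We do not treat linear groups in characteristic $0$. We also do not prove an upper bound matching Theorem C, and we do not know whether a finitely presented group can satisfy $\rho(n)\geqslant e^{n^\varepsilon}$.
\end{rem}

\subsection{Outline of the paper}
Section 2 recalls Abels' groups and defines the groups of Theorems A and B. Prescribing an invariant through the choice of a central quotient is an idea of P.~Hall \cite{Ha}; Y.~Cornulier and R.~Tessera \cite{CT} applied it to the same Abels group in their study of asymptotic cones.

Section 3 contains estimates on the deepest descent of a random walk with drift. Theorems A and B are deduced from them in Section 4.

In Section 5 we build the groups of Theorem C from the construction of E.~Rips \cite{Ri}, and we describe paths in the underlying small cancellation group.

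Section 6 proves Theorem C. It combines an insertion argument, in the manner of H.~Kesten's pattern theorem \cite{Ke}, with a Peierls estimate.

\medskip
\underline{Notations:} We write $f\asymp g$ when $f/g$ stays between two positive constants. The length of a word or path $w$ is $|w|$. For an alphabet $S$, the set $S^\pm$ consists of its letters and their inverses. The letter $C$ denotes a constant independent of $n$, whose value may vary.

\section{About Abels' groups}

\subsection{Definitions and finite presentability}
For $d\geqslant1$, let
$$R_d=\F_2\big[t_1^{\pm1},(1+t_1)^{-1},\dots,t_d^{\pm1},(1+t_d)^{-1}\big].$$
For $R=R_d$, put $\Aff(R)=R\rtimes R^\times$. Abels' group $\A(R)$ \cite{Ab} consists of the $4\times4$ matrices
$$\begin{pmatrix}1&a&z\\0&\lambda&b\\0&0&1\end{pmatrix},$$
where $a\in R^2$ is a row, $b\in R^2$ is a column, $z\in R$, and $\lambda\in\mathrm{GL}_2(R)$ is upper triangular. When $\lambda=1$ we denote this matrix by $(a,b,z)$, and we identify $\lambda$ with $\mathrm{diag}(1,\lambda,1)$. Then
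\begin{equation}\label{law}
(a,b,z)(a',b',z')=(a+a',b+b',z+z'+ab'),\qquad\lambda(a,b,z)\lambda^{-1}=(a\lambda^{-1},\lambda b,z).
\end{equation}
The elements $(0,0,z)$ are central.

\begin{prop}\label{fp}
The groups $\Aff(R_d)$ and $\A(R_d)$ are finitely presented.
\end{prop}

\begin{proof}
The first group is of the type introduced by G.~Baumslag \cite{Bau}. The group $R_d^\times$ is free abelian on the $t_i$ and $1+t_i$, and $R_d$ is a cyclic module over it. By \cite{BS}, it suffices to check the following: for each non-zero homomorphism $\chi:R_d^\times\to\mathbb{R}$, some element of the group ring supported in $\{\chi>0\}$ or in $\{\chi<0\}$ acts as the identity. For some $i$, the values of $\chi$ at the three units $1$, $t_i$, $1+t_i$ are not all equal. So their minimum or their maximum is attained only once. These units have sum zero, and dividing by the extremal one gives the required element.

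A theorem of R.~Strebel, proved in \cite{SR}, states that $\A(R)$ is finitely presented whenever $R$ is a finitely generated commutative ring and $\Aff(R)$ is finitely presented. (It is stated there for the Borel subgroup of $\mathrm{SL}_2(R)$, which is commensurable with $\Aff(R)$.) The case $R=R_1$ is also proved in \cite{CT}.
\end{proof}

\subsection{Construction of the groups $G_I$}\label{construction}
Until the end of Section 4, we write $R=R_1$, $t=t_1$ and $H=\A(R)\times\Aff(R)$. For $I\subset\Z$, let $Z_I$ be the central subgroup generated by the $(0,0,t^i)$ with $i\notin I$. We set
$$H_I=H/Z_I\qquad\text{and}\qquad\psi_I(k)=2^{\sharp(I\cap[-k,k])}.$$
The function $\psi_I$ is non-decreasing, with $\psi_I(0)\leqslant2$ and $\psi_I(k+1)\leqslant4\psi_I(k)$.

Let $\tau=\mathrm{diag}(1,t,t,1)$, and let $K$ be the finite subgroup formed by the $(a,b,z)$ with entries in $\F_2$. In $\Aff(R)$, let $\sigma$ be the unit $t$ and let $K'=\F_2\subset R$. Fix an integer $j\geqslant1$. To each \emph{step} $(\xi,\eta)\in\{\pm(1,j),\pm(1,0)\}$ we attach the finite set
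$$A_{(\xi,\eta)}=K\tau^\xi K\times K'(\sigma^\xi K')^{|\eta|}\subset H.$$
Opposite steps give inverse sets. Fix a finite symmetric generating set $T$ of $H$ which contains $1$ and these four sets.

Let $r_1\geqslant1$ and $r_2\geqslant0$ be integers. Let $\mathcal{A}$ be the set of non-trivial elements of the cyclic group of order $2(r_1+r_2)+1$. We assign a step $(\xi_s,\eta_s)$ to each $s\in\mathcal{A}$, in such a way that inverse elements receive opposite steps. Each of $\pm(1,j)$ is used $r_1$ times, and each of $\pm(1,0)$ is used $r_2$ times. We write $A_s=A_{(\xi_s,\eta_s)}$.

Let $\Gamma$ be the free product of two copies of this cyclic group. We define
$$G_I=\Gamma\times H_I,\qquad\Sigma=(\{1\}\times T)\cup\bigcup_s(\{s\}\times A_s),$$
where $s$ runs through the non-trivial elements of the two factors. For $m\geqslant1$, each word of $\mathcal{A}^m$ is the normal form of exactly two elements of $\Gamma$, according to the factor in which it starts.

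Since $\Gamma$ is virtually free, the group $G_\Z=\Gamma\times H$ is finitely presented and linear over $\F_2(t)$.

\section{Descents of a random walk with drift}

A word $w=s_1\dots s_n\in\mathcal{A}^n$ defines a path $(X_i,Y_i)=\sum_{h\leqslant i}(\xi_{s_h},\eta_{s_h})$, $0\leqslant i\leqslant n$. We put
$$\up X=\max_{i\leqslant l}(X_l-X_i),\qquad\dn X=\max_{i\leqslant l}(X_i-X_l),\qquad D=\min(\up X,\dn X),$$
and $\osc X=\max X-\min X=\max(\up X,\dn X)$. We define $\osc Y$ in the same way. Let
$$\mathfrak{m}(u,v)=\sum_{s\in\mathcal{A}}2^{u\xi_s+v\eta_s}=r_1(2^{u+jv}+2^{-u-jv})+r_2(2^u+2^{-u}),\qquad\omega=\mathfrak{m}(4,1).$$
Let $\mathbb{P}$ be the law under which the letters are independent, $s$ having probability $2^{4\xi_s+\eta_s}/\omega$. Then $X$ is a nearest-neighbour walk, and
\begin{equation}\label{theta}
\vartheta:=\frac{\mathbb{P}(X_1=1)}{\mathbb{P}(X_1=-1)}=256\,\frac{2^jr_1+r_2}{2^{-j}r_1+r_2}.
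\end{equation}
For fixed $j$, this takes every rational value in $]256,256\cdot4^j]$, and it only depends on $r_2/r_1$. We write $\psi=\psi_I$, $d_n=\lfloor\log_\vartheta n\rfloor$ and $d_0=0$.

\subsection{The deepest descent}
The deepest descent before time $n$ has size about $d_n$. This is classical (see \cite{Ig}), and we need it in the following form. Let $\mathcal{E}_n$ be the event that $X_n\geqslant n/2$ and that, for some integer $0\leqslant x<\lfloor n/2\rfloor$, the walk visits $x-d_n$ between its first visits to $x$ and to $x+1$.

\begin{lem}\label{descent}
For words of length $n$, we have $\mathbb{E}\,\psi(\dn X)\leqslant C\psi(d_n)$. Moreover $\liminf\mathbb{P}(\mathcal{E}_n)>0$.
\end{lem}

\begin{proof}
The walk ever goes $k$ units below its present position with probability $\vartheta^{-k}$. Hence $\mathbb{P}(\dn X\geqslant k)\leqslant n\vartheta^{-k}$ for $k\geqslant1$, and
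$$\mathbb{E}\,\psi(\dn X)\leqslant\psi(d_n)\Big(1+\sum_{h\geqslant1}4^hn\vartheta^{-d_n-h}\Big)\leqslant C\psi(d_n).$$
For the infinite walk, the events ``$x-d_n$ is visited between the first visits to $x$ and to $x+1$'' are independent. By the gambler's ruin formula, each has probability $(\vartheta-1)/(\vartheta^{d_n+1}-1)\geqslant1/(2n)$. The drift exceeds $1/2$, so $\mathbb{P}(X_n\geqslant n/2)\to1$. Thus $\liminf\mathbb{P}(\mathcal{E}_n)\geqslant1-e^{-1/4}$.
\end{proof}

\subsection{A weighted sum}

\begin{prop}\label{weighted}
For all $n\geqslant0$,
$$S_n:=\sum_{w\in\mathcal{A}^n}2^{4\,\osc X+\osc Y}\psi(D)\leqslant C\omega^n\psi(d_n).$$
\end{prop}

\begin{proof}
Changing all steps into their opposites exchanges $\up X$ and $\dn X$. Therefore
$$S_n\leqslant2\sum_{\pm}\ \sum_{i\leqslant i'}\ \sum_{l\leqslant l'}\ \sum_{w\in\mathcal{A}^n}2^{4(X_{i'}-X_i)\pm(Y_{l'}-Y_l)}\psi(\dn X).$$
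The times $i,i',l,l'$ cut $w$ into five subwords, of lengths $\ell_1,\dots,\ell_5\geqslant0$. A given list of lengths arises from boundedly many choices. On each subword, the letters carry the weight $2^{u\xi_s+v\eta_s}$ for some $(u,v)\in\{0,4\}\times\{0,\pm1\}$, and $(u,v)=(4,1)$ is possible only on the third one. The function $\dn$ is subadditive under concatenation. So we may replace $\psi(\dn X)$ by the product of $\psi(\dn)$ for the third subword and $4^{\dn}$ for the four others. The sum over $w$ then splits into five factors.

Let $\omega_*$ be the largest of the numbers $\mathfrak{m}(u,v)$ with $u\in\{-2,0,2,4\}$, $v\in\{0,\pm1\}$ and $(u,v)\neq(4,1)$. These pairs satisfy $|u+jv|<4+j$ and $|u|\leqslant4$, so $\omega_*<\omega$. On a subword of length $\ell$, we have $4^{\dn X}\leqslant\sum_{h\leqslant h'}2^{-2(X_{h'}-X_h)}$. Hence, if $(u,v)\neq(4,1)$,
$$\sum_{w\in\mathcal{A}^\ell}2^{uX_\ell+vY_\ell}4^{\dn X}\leqslant(\ell+1)^2\omega_*^\ell.$$
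The third factor is at most $C\omega^{\ell_3}\psi(d_n)$ in all cases. This follows from Lemma \ref{descent} if $(u,v)=(4,1)$, and otherwise from the last inequality and $\psi(k)\leqslant2\cdot4^k$. We conclude that
$$S_n\leqslant C\omega^n\psi(d_n)\Big(\sum_{\ell\geqslant0}(\ell+1)^2(\omega_*/\omega)^\ell\Big)^4.\qedhere$$
\end{proof}

\section{Theorems A and B: factors of polynomial size}

Both theorems will follow from the next statement.

\begin{prop}\label{main}
Let $\vartheta>256$ be rational. The integers $j,r_1,r_2$ can be chosen so that, for every $I\subset\Z$, the balls of $(G_I,\Sigma)$ satisfy
$$\sharp B_n\asymp\omega^n\,\psi_I(\lfloor\log_\vartheta n\rfloor).$$
\end{prop}

For $w=s_1\dots s_m\in\mathcal{A}^m$ and $k\geqslant0$, let $\Pi_k(w)$ be the image in $H_I$ of
$$\bigcup_{k_0+\dots+k_m\leqslant k}T^{k_0}A_{s_1}T^{k_1}\cdots A_{s_m}T^{k_m}.$$
We use two estimates, which are proved in Subsections \ref{pA1} and \ref{pA2}. In the first one, the bound does not involve the number of places where elements of $T$ can be inserted.

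\begin{propA1}
There exists $C_0\geqslant1$, depending only on $T$, such that for all $w$ and $k$,
$$\sharp\Pi_k(w)\leqslant C_0^{k+1}\,2^{4\,\osc X+\osc Y}\psi(D).$$
\end{propA1}

\begin{propA2}
Let $w\in\mathcal{A}^m$ and $d\geqslant0$. Assume that, for some $0\leqslant x<X_m$, the path $X$ visits $x-d$ between its first visits to $x$ and to $x+1$. Then
$$\sharp\Pi_0(w)\geqslant2^{4X_m+Y_m}\psi(d).$$
\end{propA2}

\subsection{Proof of Theorems A and B}

\begin{proof}[Proof of Proposition \ref{main}]
Choose $j,r_1,r_2$ satisfying \eqref{theta}. Multiplying $r_1$ and $r_2$ by the same integer changes neither $\vartheta$ nor $T$. We may thus assume that $\omega\geqslant2C_0^3$.

\emph{Lower bound.} If $\gamma\in\Gamma$ has normal form $w\in\mathcal{A}^n$, then $\{\gamma\}\times\Pi_0(w)\subset B_n$. By Proposition A.2,
$$\sharp B_n\geqslant\sum_{w\in\mathcal{E}_n}2^{4X_n+Y_n}\psi(d_n)=\mathbb{P}(\mathcal{E}_n)\,\omega^n\psi(d_n),$$
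and Lemma \ref{descent} applies.

\emph{Upper bound.} Write $(\gamma,h)\in B_n$ as a product of $n$ elements of $\Sigma$. Let $w=s_1\dots s_m$ be the normal form of $\gamma$, with $m=n-k$. The projection of the product to $\Gamma$ is a path from $1$ to $\gamma$. It passes through the cut vertices $s_1\cdots s_i$ in order, and we split it at its first visits to these vertices.

For $1\leqslant i\leqslant m$, the $i$-th piece has some length $\ell_i\geqslant1$ and projects to $s_i$. If $\ell_i=1$, its second coordinate lies in $A_{s_i}$. If $\ell_i\geqslant2$, that coordinate lies in $T^{\ell_i}\subset T^{\ell_i+1}A_{s_i}$, and $\ell_i+1\leqslant3(\ell_i-1)$. The remaining piece has length $k-\sum(\ell_i-1)$. Hence $h\in\Pi_{3k}(w)$. Propositions A.1 and \ref{weighted} give
$$\sharp B_n\leqslant2\sum_{k=0}^nC_0^{3k+1}S_{n-k}\leqslant C\omega^n\psi(d_n)\sum_{k\geqslant0}(C_0^3/\omega)^k.\qedhere$$
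\end{proof}

\begin{proof}[Proof of Theorem A]
Take $\vartheta=1024$ and an integer $N\geqslant1$ such that $g(\vartheta x)\leqslant2^Ng(x)$ for all $x$. The integers
$$\chi(k)=\Big\lfloor\frac1N\log_2\frac{g(\vartheta^k)}{g(1)}\Big\rfloor$$
satisfy $\chi(0)=0$ and $\chi(k)-\chi(k-1)\in\{0,1\}$. Let $I$ be the set of $k\geqslant1$ at which $\chi$ increases. Then $\psi_I(d_n)=2^{\chi(d_n)}\asymp g(n)^{1/N}$. By \eqref{product} and Proposition \ref{main}, the direct product of $N$ copies of $G_I$ has the required growth.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $c=0$, a free group of rank two is suitable. Otherwise, write $c=2N/m$ with positive integers $N,m$ such that $\vartheta^m>256$. Apply Proposition \ref{main} with $\vartheta^m$ and $I=\Z$. Since $\psi_\Z(k)=2\cdot4^k$, the factor of $G_\Z$ is comparable to $n^{\alpha/N}$. We take the direct product of $N$ copies of $G_\Z$.
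\end{proof}

\subsection{Proof of Proposition A.1}\label{pA1}
For integers $x\leqslant y$ and $e\geqslant0$, set
$$L(x,y;e)=\{f\in R\ |\ \mathrm{ord}_0f\geqslant x-e,\ \ \mathrm{ord}_1f\geqslant-e,\ \ \deg f\leqslant y+e\},$$
where $\mathrm{ord}_0$ and $\mathrm{ord}_1$ are the orders of vanishing at $t=0$ and $t=1$. This is an $\F_2$-vector space of dimension $y-x+3e+1$, and $L(x,y;0)$ is spanned by $t^x,\dots,t^y$. The three parameters add under multiplication.

Consider a product as in the definition of $\Pi_k(w)$, and first its coordinate in $\A(R)$. Write each factor coming from $T$ as $(a,b,z)\lambda$, and move all the matrices $\lambda$ and $\tau^{\pm1}$ to the right. Since $\tau$ commutes with every $\lambda$, we obtain
$$\Big(\prod_i(a_i,b_i,z_i)\Big)\lambda_*\tau^{X_m}.$$
Here $\lambda_*$ takes at most $(\sharp T)^k$ values. Each $(a_i,b_i,z_i)$ is the conjugate of an element of a fixed finite set by $\lambda_i\tau^{x_i}$. The matrix $\lambda_i$ is a product of at most $k$ matrices from a fixed finite set, and the $x_i$ are values of $X$ at non-decreasing times. By \eqref{law}, there is an integer $c$, depending only on $T$, such that with $e=c(k+1)$,
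$$a_i\in L(-x_i,-x_i;e)^2,\qquad b_i\in L(x_i,x_i;e)^2,\qquad z_i\in L(0,0;e).$$
Let $(a,b,z)$ be the product of these elements. The pair $(a,b)=(\sum a_i,\sum b_i)$ takes at most $2^{4(\osc X+3e+1)}$ values. Since $a_ib_l\in L(x_l-x_i,x_l-x_i;2e)$, we also have
\begin{align*}
z&=\sum_iz_i+\sum_{i<l}a_ib_l\ \in\ L(-\dn X,\up X;2e),\\
z+ab&=\sum_iz_i+\sum_{i\geqslant l}a_ib_l\ \in\ L(-\up X,\dn X;2e).
\end{align*}
Two values of $z$ with the same $(a,b)$ therefore differ by an element of the intersection of these spaces, which is $L(-D,D;2e)$. It contains $L(-D,D;0)$ with codimension $6e$. So, modulo $Z_I$, there are at most $2^{6e}\psi(D)$ values of $z$ for each $(a,b)$.

The same rearrangement shows, after increasing $c$, that the coordinate in $\Aff(R)$ has translation part in $L(\min Y,\max Y;e)$. Its unit part takes at most $(\sharp T)^k$ values. Multiplying these bounds proves the proposition.\qed

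\subsection{Proof of Proposition A.2}\label{pA2}
The set $A_{s_1}\cdots A_{s_m}$ is a direct product of a subset of $\A(R)$ and a subset of $\Aff(R)$. The second one contains $(f,\sigma^{Y_m})$ for every $f$ in the span of the $t^y$ with $y$ between $0$ and $Y_m$. It thus has at least $2^{Y_m}$ elements.

The first one is $K_{X_0}K_{X_1}\cdots K_{X_m}\tau^{X_m}$, where
$$K_y=\tau^yK\tau^{-y}=\{(t^{-y}a,t^yb,z)\ |\ (a,b,z)\in K\}.$$
We claim that $K_d\cdots K_1K_0K_1\cdots K_d$ contains a coset of the central subgroup $W=\{(0,0,z)\ |\ z\in L(-d,d;0)\}$. For $f\in L(0,d;0)$ and $f'\in L(-d,0;0)$, let
$$h=\Big((0,f'),\binom{f}{0},0\Big),\qquad h_0=\Big((1,0),\binom{0}{1},0\Big)\in K_0.$$
By \eqref{law}, the elements $h$ form an abelian group, and each of them belongs both to $K_d\cdots K_0$ and to $K_0\cdots K_d$. Moreover $hh_0h=h_0\cdot(0,0,f+f')$. As $f+f'$ runs through $L(-d,d;0)$, the claim follows.

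Conjugate the claim by $\tau^{x-d}$. The $K_y$ are subgroups, so we may omit or repeat any factor of $K_{X_0}\cdots K_{X_m}$. The assumption on $X$ then shows that this product contains
$$K_0K_1\cdots K_x\,h_1\,K_{x+1}\cdots K_{X_m}W$$
for some $h_1$ of the form $(a,b,z)$. On this set, the pair $(a,b)$ takes $16^{X_m+1}$ values. Above each of them lies a coset of $W$, which has $\psi(d)$ elements modulo $Z_I$.\qed

\section{Extensions over a small cancellation group}

For Theorem C we need many more central elements, and we use the ring $R_d$. The coordinates $a$ and $b$ then no longer fill the spaces that contain them, so the method of Proposition A.1 fails. We replace $\Gamma$ by a group in which the position of a path determines the action on the coordinates.

\subsection{Construction of the group}
Fix $d\geqslant2$. From now on $R=R_d$ and $H=\A(R)$. Write $H=M\rtimes Q$, where $M=R^3$ is the last column and $Q\subset\mathrm{GL}_3(R)$ is the upper left block. Let $v_1,v_2,v_3$ be the basis of $M$, and let $v=v_3$. The group $Q$ fixes $Rv_1$ pointwise. The elementary matrix $q_f=e_{13}(f)$ satisfies
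\begin{equation}\label{bit}
q_f^2=1,\qquad q_fv-v=fv_1.
\end{equation}
Using also the matrices $e_{23}(f)$ and the diagonal matrices, we see that $M$ is spanned over $\F_2$ by $Qv$.

The group $Q$ is a retract of $H$, so it has a finite presentation $\langle\cX\ |\ \rr_1,\dots,\rr_p\rangle$ with cyclically reduced relators. We may assume that $\cX$ contains $q_1$ and the matrices $\mathrm{diag}(1,1,t_i)$. Put $\kappa=4(2\sharp\cX+1)$, and fix an integer $r$ such that
\begin{equation}\label{rlarge}
r\geqslant64\kappa^4\qquad\text{and}\qquad\kappa(2\sharp\cX+8)(2r)^{0.99}\leqslant r/2.
\end{equation}
Let $\cY=\{y_0,y_1,\dots,y_r\}$ and $S=\cX\sqcup\cY\sqcup\{\sa,\sb\}$. Following \cite{Ri}, let $\Phi$ be the group generated by $S$ with the relations
$$\rr_i=W,\qquad x\sa x^{-1}=W,\quad x\sb x^{-1}=W\quad(x\in\cX^\pm),\qquad y=W\quad(y\in\cY).$$
In each relation, $W$ stands for a different long positive word in $\sa,\sb$. These words are chosen so that the presentation satisfies $C'(1/12)$ and all relators have length greater than $12$. The subgroup $\langle\sa,\sb\rangle$ is normal and contains $\cY$. It is the kernel of the natural surjection $\pi:\Phi\to Q$. We define
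$$G=M\rtimes\Phi,\qquad\Sigma=\{0,v\}\cdot(S^\pm\cup\{1\})\cdot\{0,v\},$$
where $\Phi$ acts on $M$ through $\pi$.

\begin{prop}\label{fplinear}
The group $G$ is finitely presented and linear over a field of characteristic $2$.
\end{prop}

\begin{proof}
The first assertion is a simple case of the arguments used for fibre products \cite{BBMS}. Take a finite presentation of $H$ on $\cX\cup\{v\}$. In the free group, each relator is a product $PP'$, where $P$ is a product of conjugates of $v^{\pm1}$ by words in $\cX$ and $P'$ is a word in $\cX$. Projecting to $Q$ shows that $P'$ is trivial in $Q$. Hence $P$ is trivial in $M$.

Let $\widehat G$ be generated by $S\cup\{v\}$, with the relators of $\Phi$, the words $P$, and the commutators $[\sa,v]$ and $[\sb,v]$. It surjects onto $G$. We have $\widehat G=\widehat M\rtimes\Phi$, where $\widehat M$ is generated by the $\Phi$-conjugates of $v$. The normal subgroup $\ker\pi$ of $\Phi$ commutes with $v$, hence with $\widehat M$. The quotient $\widehat M\rtimes Q$ of $\widehat G$ satisfies the relations of $H$ and maps onto $H$, compatibly with the generators. So $\widehat M=M$ and $\widehat G=G$.

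Since $G$ embeds in $H\times\Phi$, it remains to show that $\Phi$ is linear in characteristic $2$. A finitely presented $C'(1/6)$ group is hyperbolic and cocompactly cubulated \cite{Wi}. It is therefore virtually special \cite{Ag}, so it virtually embeds in a finitely generated right-angled Artin group \cite{HW}. Such a group is linear in every characteristic \cite{BN}. We include a short proof.

Let $g_1,\dots,g_m$ be the standard generators, and let $e_0,\dots,e_m$ be a basis of a vector space over $\F_2(s,c_1,\dots,c_m)$. Define linear forms by $f_0(e_0)=0$ and $f_0(e_h)=c_h$ for $h\geqslant1$, and by $f_i(e_0)=f_i(e_i)=1$ for $i\geqslant1$. For distinct $i,h\geqslant1$, put $f_i(e_h)=0$ if $g_i$ and $g_h$ commute, and $f_i(e_h)=c_h$ otherwise. Then $g_i^n\mapsto1+(s^n-1)e_i\otimes f_i$ defines a representation.

Write $g\neq1$ with the least possible number of syllables $g_i^n$. Partially order the syllables by declaring that an earlier one is smaller than a later one when their generators are equal or do not commute, and taking the transitive closure. Then $f_0(ge_0)$ is a sum of terms indexed by chains. Choose greedily the chain with the most syllables in $g_1$, then in $g_2$, and so on. It is unique, because syllables in the same generator are comparable. It is maximal, so its consecutive syllables have distinct, non-commuting generators. Its term is non-zero, and its monomial in the $c_i$ is lexicographically larger than that of any other chain. Hence $f_0(ge_0)\neq0$, and $g$ acts non-trivially.
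\end{proof}

\subsection{Taut paths}
We identify a word in $S^\pm$ with the path that it labels from $1$ in the Cayley graph of $\Phi$. From now on, relators include their inverses and cyclic conjugates.

\begin{defi}
A word is \emph{taut} if it is freely reduced and no subword is more than two thirds of a relator. Two consecutive letters form a \emph{hinge} if one belongs to $\cY^\pm$ and the other to $\cX^\pm\cup\cY^\pm$. An edge of a path is \emph{pinned} if it forms a hinge both with the preceding edge and with the following one.
\end{defi}

Geodesic words are taut, and no relator contains a hinge. By Greendlinger's lemma \cite[Chapter V]{LS}, a non-empty reduced word which is trivial in $\Phi$ contains more than three quarters of a relator. Hence taut paths are simple, and $\cY$ freely generates a free subgroup.

\begin{lem}\label{pinned}
Let $w$ and $w'$ be taut paths with the same endpoints. Every pinned edge of $w$ is traversed by $w'$, in the same direction.
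\end{lem}

\begin{proof}
Take a reduced van Kampen diagram with boundary word $ww'^{-1}$. We call \emph{corners} the two points of the boundary cycle where $w$ and $w'$ meet. A \emph{shell} is a $2$-cell whose boundary consists of an arc of the boundary cycle and at most three pieces. By \cite[Theorem 9.4]{MW}, a reduced disc diagram over a $C(6)$ presentation is of one of three kinds: a single vertex or cell; a ladder, with a spur or a shell at each end; or a diagram with at least three spurs or shells.

The tip of a spur must be a corner, since $w$ and $w'$ are reduced. The outer arc of a shell is more than three quarters of a relator, so it contains a corner in its interior. This excludes the third kind, and shows that a ladder has one corner at each end.

Consequently, the boundary of a $2$-cell with relator $\rr$ consists of an arc of $w$, an arc of $w'$ and at most two pieces. The arc of $w$ has length at least $(1-\frac23-\frac2{12})|\rr|>2$. It contains no hinge, hence no pinned edge. The edges lying on no $2$-cell are traversed by both $w$ and $w'$, in the same direction.
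\end{proof}

\begin{lem}\label{tighten}
Every word $\gamma$ has a factorization $\gamma=p_1\cdots p_h$, together with words $p_i^*$ equal to $p_i$ in $\Phi$, such that:
\begin{itemize}
\item[i)] the word $\gamma^*=p_1^*\cdots p_h^*$ is taut;
\item[ii)] for each $i$, either $p_i^*=p_i$ is a single letter, or $|p_i^*|\leqslant|p_i|/2$.
\end{itemize}
In the second case, we say that the factor $p_i$ is \emph{shortened}.
\end{lem}

\begin{proof}
Among the choices satisfying ii), take one with $|\gamma^*|$ minimal. If $\gamma^*$ is not taut, it has a non-empty subword $P$ which is equal in $\Phi$ to a word of length at most $|P|/2$. Let $p_i^*\cdots p_l^*$ be the shortest run of factors containing $P$. The unshortened factors of this run lie in $P$. Merge $p_i,\dots,p_l$ into a single factor, and replace $P$ by the shorter word. The number of letters saved on this factor is at least $|P|/2$ plus half the length of the shortened factors of the run. This is at least $|p_i\cdots p_l|/2$. So ii) still holds, which contradicts minimality.
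\end{proof}

\section{Theorem C: a superpolynomial factor}

For a path $\gamma$, let $V(\gamma)\subset M$ be the $\F_2$-span of the vectors $\pi(g)v$, where $g$ runs through the vertices of $\gamma$. For $n\geqslant1$, the ball $B_n$ consists of the pairs $(m,\phi)$ such that $m\in V(\gamma)$ for some path $\gamma$ from $1$ to $\phi$ of length at most $n$.

Let $n$ be large, and put
$$k=\Big\lfloor\frac{\log n}{24\,d\log\sharp\Sigma}\Big\rfloor,\qquad N=\lceil\log_2n\rceil.$$
We consider the $k^d$ monomials $\mu=t_1^{i_1}\cdots t_d^{i_d}$ with $0\leqslant i_1,\dots,i_d<k$. The vectors $\mu v_1$ span a central subgroup $Z$ of $G$, of order $2^{k^d}$.

Let $\bar B_m$ denote the balls of $G/Z=(M/Z)\rtimes\Phi$. They have the same description as above, with $V(\gamma)$ taken modulo $Z$. We shall use the two inequalities
\begin{equation}\label{two}
\sharp\bar B_{m+1}\geqslant r\,\sharp\bar B_m,\qquad\sharp\{m'\ |\ (m',\phi)\in\bar B_m\}\leqslant\kappa^m\quad\text{for each }\phi\in\Phi.
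\end{equation}
For the first one, the edges labelled by $\cY$ form a $(2r+2)$-regular forest on $G/Z$. At least $(2r+1)\sharp\bar B_m$ of its edges meet $\bar B_m$, and their endpoints lie in $\bar B_{m+1}$. A finite forest has more vertices than edges. For the second one, the image of $\Sigma$ in $(M/Z)\rtimes Q$ has at most $\kappa$ elements.

The matrix $q_\mu$ is the conjugate of $q_1$ by $\mathrm{diag}(1,1,\mu)$. It is thus represented by a word $x_1\cdots x_l$ in $\cX^\pm$ with $l\leqslant2dk$. Set
$$c_\mu=y_0x_1y_0x_2\cdots y_0x_ly_0,\qquad u_\mu=y_0\,c_\mu c_\mu\,y_0.$$
Any two consecutive letters of $u_\mu$ form a hinge. By \eqref{bit} and the choice of $k$,
\begin{equation}\label{pattern}
\pi(u_\mu)=1,\qquad|u_\mu|\leqslant12dk\leqslant\log n,\qquad(\sharp\Sigma)^{|u_\mu|}\leqslant\sqrt n.
\end{equation}

Fix a geodesic word $w(\phi)$ for each $\phi\in\Phi$. For each $x=(m,\phi)\in\bar B_n$, fix a path $\gamma(x)$ from $1$ to $\phi$, of length at most $n$, such that $m$ lies in the image of $V(\gamma(x))$. We say that $\phi$ is \emph{$\mu$-rich} if $w(\phi)$ contains $N$ edge-disjoint occurrences of $c_\mu$. The next two propositions are proved in Subsections \ref{pC1} and \ref{pC2}.

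\begin{propC1}
For each $\mu$, the proportion of $(m,\phi)\in\bar B_n$ such that $\phi$ is not $\mu$-rich is at most $2^{-n}+2(N+5)n^{-1/2}\log n$.
\end{propC1}

\begin{propC2}
For each $\mu$, the proportion of $x=(m,\phi)\in\bar B_n$ such that $\phi$ is $\mu$-rich and $\mu v_1\notin V(\gamma(x))$ is at most $2\cdot4^{-N}$.
\end{propC2}

\subsection{Proof of Theorem C}
There are $k^d=O((\log n)^d)$ monomials. By Propositions C.1 and C.2, for large $n$, at least half of the elements $x\in\bar B_n$ satisfy $Z\subset V(\gamma(x))$. All the preimages in $G$ of such an element belong to $B_n$.

Since $Z$ is finite, the groups $G$ and $G/Z$ have the same growth rate $\omega$, and $\omega\geqslant r$ by \eqref{two}. Applying \eqref{fekete} to $G/Z$, we obtain
$$\sharp B_n\geqslant\tfrac12\,\sharp Z\cdot\sharp\bar B_n\geqslant\tfrac12\,2^{k^d}\omega^n.$$
As $k\asymp\log n$, Theorem C follows from this inequality and Proposition \ref{fplinear}.\qed

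\subsection{Proof of Proposition C.1}\label{pC1}
We write $c=c_\mu$ and $u=u_\mu$. The letters $y_1^{\pm1},\dots,y_r^{\pm1}$ are called \emph{generic}.

\medskip
a) \emph{Elements with few generic letters.} There are at most $(2\sharp\cX+8)^n(2r)^{0.99n}$ words of length at most $n$ with fewer than $0.99n$ generic letters. By \eqref{rlarge} and \eqref{two}, the number of $(m,\phi)\in\bar B_n$ for which $w(\phi)$ is such a word is at most $(r/2)^n\leqslant2^{-n}\sharp\bar B_n$.

Let $E$ be the set of the other elements of $\bar B_n$ for which $\phi$ is not $\mu$-rich. For $(m,\phi)\in E$, the word $w(\phi)$ contains at most $N|c|$ occurrences of $c$, as a greedy choice of disjoint occurrences shows.

\medskip
b) \emph{Sites of insertion.} Let $x=(m,\phi)\in E$, $w=w(\phi)$ and $\gamma=\gamma(x)$. At least $0.97n-2$ edges of $w$ are generic and have two generic neighbours. These edges are pinned. Apply Lemma \ref{tighten} to $\gamma$. By Lemma \ref{pinned}, all of them lie on $\gamma^*$. Those which are not on $\gamma$ lie in the words $p_i^*$ coming from shortened factors, whose total length is at most
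$$|\gamma|-|\gamma^*|\leqslant n-|w|\leqslant0.01n.$$
So at least $n/2$ vertices of $w$ lie on $\gamma$ and sit between two generic letters of $w$. We call them the \emph{sites} of $x$.

For a site $g$, write $w=w_1w_2$ and $\gamma=\gamma_1\gamma_2$, where $w_1$ and $\gamma_1$ end at $g$. Define
$$\iota(x,g)=(m,gug^{-1}\phi).$$
Since $\pi(u)=1$, we have $V(\gamma_1u\gamma_2)\supset V(\gamma)$. Hence $\iota(x,g)\in\bar B_{n+|u|}$. The word $w_1uw_2$ represents $gug^{-1}\phi$. It is taut, because it is freely reduced and a subword of a relator cannot contain a hinge. It has at most $N|c|+|u|+|c|\leqslant(N+5)|c|$ occurrences of $c$.

\medskip
c) \emph{Multiplicity.} Fix a point in the image of $\iota$ and one of its preimages, and let $w'$ be the taut word associated with this preimage. Let $(x,g)$ be any preimage of the same point. In the taut word associated with $(x,g)$, the occurrence of $c$ starting at the vertex $gy_0$ consists of pinned edges. By Lemma \ref{pinned}, the simple path $w'$ also reads $c$ from $gy_0$. This leaves at most $(N+5)|c|$ possibilities for $g$, and $x$ is determined by $g$ and $\iota(x,g)$. Using \eqref{pattern}, we get
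$$\frac n2\,\sharp E\leqslant(N+5)|c|\,\sharp\bar B_{n+|u|}\leqslant(N+5)\sqrt n\log n\ \sharp\bar B_n.$$
Together with a), this proves the proposition.\qed

\subsection{Proof of Proposition C.2}\label{pC2}
For each $\mu$-rich $\phi$, fix $N$ edge-disjoint occurrences of $c_\mu$ in $w(\phi)$. In each of them, \emph{mark} the edges labelled by $x_1$ and $x_l$. There are at most $2N$ marked edges. They are pinned, and they depend only on $\phi$.

Let $x=(m,\phi)$ be as in the statement, and let $\gamma=\gamma(x)$. Suppose that $\gamma$ traverses the marked edges of one occurrence. It then has vertices $g,g'$ with $\pi(g^{-1}g')=q_\mu$. By \eqref{bit}, the space $V(\gamma)$ contains
$$\pi(g')v-\pi(g)v=\pi(g)\mu v_1=\mu v_1,$$
which is excluded. Hence $\gamma$ misses at least $N$ marked edges.

Apply Lemma \ref{tighten} to $\gamma$. By Lemma \ref{pinned}, every marked edge lies on $\gamma^*$. Let $J$ be the set of indices of the shortened factors such that $p_i^*$ contains a marked edge. The missed edges lie in these words, so
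$$s:=\sum_{i\in J}|p_i|\geqslant2\sum_{i\in J}|p_i^*|\geqslant2N.$$
For $i\in J$, choose a marked edge of $p_i^*$ and let $g_i$ be its origin. These edges are distinct, since $\gamma^*$ is simple.

Let $\gamma'$ be obtained from $\gamma$ by replacing $p_i$ with $p_i^*$ for $i\in J$ only. Then $|\gamma'|\leqslant n-s/2$. Each vertex of $\gamma$ lies on $\gamma'$ or on one of the subpaths $p_i$, $i\in J$. We can therefore write, in $M/Z$,
$$m=m'+\sum_{i\in J}m_i,\qquad(m',\phi)\in\bar B_{\lfloor n-s/2\rfloor},$$
where $m_i$ lies in the image of $V(p_i)$. The subpaths $p_i$ and $p_i^*$ form a loop of length at most $2|p_i|$ through $g_i$. Hence $(\pi(g_i)^{-1}m_i,1)\in\bar B_{2|p_i|}$.

For a given $s$, the element $x$ is determined by the following data, which we count with \eqref{two}:
\begin{itemize}
\item[-] the element $(m',\phi)$, with at most $r^{-s/2}\sharp\bar B_n$ choices;
\item[-] the set of chosen marked edges, with at most $2^{2N}\leqslant2^s$ choices;
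\item[-] the lengths $|p_i|$ attached to these edges, with at most $2^s$ choices;
\item[-] the vectors $m_i$, with at most $\kappa^{2s}$ choices.
\end{itemize}
By \eqref{rlarge}, the proportion of such elements $x$ is at most
$$\sum_{s\geqslant2N}\Big(\frac{4\kappa^2}{\sqrt r}\Big)^s\leqslant\sum_{s\geqslant2N}2^{-s}=2\cdot4^{-N}.$$
This proves Proposition C.2 and completes the proof of Theorem C.\qed

\end{document}
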